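\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{A Short Proof of the Robustness of Glauber Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Glauber dynamics describe a network whose nodes repeatedly react to their neighbors. Chin, Moitra, Mossel and Sandon asked how far an adversary who controls some of the nodes can move such a system. They showed that at high temperature, control of $\epsilon n$ nodes is exponentially unlikely to alter more than $2\epsilon n$ others. We prove this theorem, with a stronger tail bound, by a single induction on time. The proof uses only the influence bound for one edge and the inequalities of Bernoulli and Markov. We also give a short proof of their companion theorem on expanders at low temperature.
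\end{abstract}

\maketitle

\section{Introduction}

Magnets, social networks and Markov chain samplers are all systems in which global behavior comes from many local updates. The Glauber dynamics of the Ising model~\cite{Glauber} is the basic example. In applications some of the nodes may be faulty or malicious, and one would like to know whether the damage they cause spreads.

Chin, Moitra, Mossel and Sandon~\cite{CMMS} formalized this question by handing a set of vertices to an adversary. Their first main theorem says that at high temperature the damage stays proportional to the size of this set, at all times and whatever the adversary does. Their proof, the only one we know in the literature, runs the corrupted and standard dynamics together and counts disagreements. It finds a level above which the count drifts downward, cuts time into excursions above that level, couples each excursion to a biased random walk, and solves a gambler's ruin problem. It then passes from one excursion to a fixed time. This last step is delicate, since the excursion containing a given time is not a typical one.

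\subsection{Our Contributions}
We replace that argument by one inequality. If $Z_t$ is the number of disagreements, then for explicit $\lambda>1$, $c\in[0,1]$ and $L$,
\[
\EE\,\lambda^{Z_{t+1}}\le (1-c)\,\EE\,\lambda^{Z_t}+c\,\lambda^{L}.
\]
Hence $\EE\,\lambda^{Z_t}\le\lambda^L$ for all $t$, and Markov's inequality finishes the proof. No stopping time or auxiliary walk appears, and large and small values of $Z_t$ are handled by the same computation.

The ingredients have a long history. The coupling and the count of disagreements are those of~\cite{CMMS}, and the influence bound is the usual verification of Dobrushin's condition~\cite{Dobrushin}, as in~\cite[Section 15.1]{LP}. Bounding exponential moments uniformly in time from a drift condition goes back to Hajek~\cite{Hajek}; see~\cite{LS,Doerr} for short arguments of this kind. Closest in spirit is the work of Daskalakis, Dikkala and Jayanti~\cite{DDJ}, who use induction on time to bound polynomial moments of the distance between a Gibbs sampler and its asynchronous version. What we add is the observation that here the drift of $\lambda^{Z_t}$ is $\lambda^{Z_t}$ times a linear function of $Z_t$, so that Bernoulli's inequality closes the recursion. No result from these works is assumed below.

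\subsection{Main Results}
Throughout, $G$ is a graph with $n$ vertices and maximum degree $d\geq1$, the inverse temperature is $\beta>0$, and
\[
\theta:=d\tanh\beta .
\]

\begin{theorem}\label{thm: informal high}
Suppose an adversary controls $\epsilon n$ vertices. At any given time, the probability that the corrupted and standard dynamics disagree at more than $2\epsilon n$ of the other vertices is at most $(2\theta)^{\epsilon n+1}$.
\end{theorem}

See Theorem~\ref{thm: high} for the formal statement. Corollary~\ref{cor: source} deduces the bound $8\beta\epsilon e^{-2\epsilon^2\beta n}$ of~\cite{CMMS} and the statement about magnetization. In~\cite{CMMS} the hypothesis is that $\epsilon$ is fixed and $\theta\ll1$. We obtain their bound under both readings of this: $\theta$ below an absolute constant with $n$ large, and $\theta$ small in terms of $\epsilon$ with $n$ arbitrary. Remark~\ref{rem: needed} shows that their bound is false without some such convention. Theorem~\ref{thm: informal high} needs none.

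The second main theorem of~\cite{CMMS} concerns low temperature. It is proved there by optimizing entropy against energy to estimate a bottleneck ratio. A comparison of two configurations turns out to be enough.

\begin{theorem}\label{thm: informal low}
Let $G$ be an $\alpha$-edge expander and let $\beta\ge 9/\alpha$. An adversary controlling at most $\alpha n/(4d)$ vertices needs exponentially many steps to move the dynamics from the all $+1$ configuration to the negative phase.
\end{theorem}

This is made precise in Theorem~\ref{thm: low}. We do not revisit the results of~\cite{CMMS} on grids, polarization or submodularity. All our comparisons are with the February 2023 arXiv version of that paper.

\subsection{Future Questions}
Theorem~\ref{thm: high} gives exponential tails whenever $d\tanh\beta<1$. Is there an equally short argument in the whole uniqueness region $(d-1)\tanh\beta<1$?

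\section{Preliminaries}

Write $V$ for the vertex set of $G$ and $u\sim v$ for adjacency.

\begin{definition}[Ising Model]
The Ising measure on $\{+1,-1\}^V$ is $\mu(\sigma)\propto\exp\big(\beta\sum_{uv\in E(G)}\sigma(u)\sigma(v)\big)$. Given the other spins, the spin at $v$ is $+1$ with probability
\[
f_v(\sigma)=\frac12+\frac12\tanh\Big(\beta\sum_{u\sim v}\sigma(u)\Big).
\]
\end{definition}

\begin{definition}[Glauber Dynamics]
Let $(v_t,U_t)_{t\ge1}$ be independent and uniform on $V\times[0,1]$. The configuration $X_{t+1}$ is obtained from $X_t$ by setting the spin at $v_{t+1}$ to $+1$ if $U_{t+1}\le f_{v_{t+1}}(X_t)$, and to $-1$ otherwise.
\end{definition}

\begin{definition}[Corrupted Dynamics~\cite{CMMS}]
Fix $A\subseteq V$. The $A$-corrupted dynamics $\tilde X_t$ follows the same rule on $V\setminus A$, with $f_{v_{t+1}}(\tilde X_t)$ in place of $f_{v_{t+1}}(X_t)$. At every time $t$ an adversary chooses all the spins of $\tilde X_t$ on $A$, using the history so far and private randomness in any way.
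\end{definition}

The \emph{natural coupling} drives both processes with the same pairs $(v_t,U_t)$, from initial states that agree on $V\setminus A$.

\subsection*{Notation}
We write
\[
a=|A|,\qquad D_t=\{v\in V\setminus A: X_t(v)\ne\tilde X_t(v)\},\qquad Z_t=|D_t|,
\]
so $Z_0=0$. The history $\mathcal F_t$ includes the adversary's choices at time $t$, and $(v_{t+1},U_{t+1})$ is independent of it.

\section{No Spreading at High Temperature}

The following bound holds for every graph, every corrupted set and every adversary.

\begin{theorem}\label{thm: high}
Let $L\ge1$ be an integer and put $\rho=\theta(1+a/L)$. Under the natural coupling, for all $t\ge0$ and $r\geq 0$,
\[
\PP(Z_t\ge L+r)\le\rho^{\,r}.
\]
\end{theorem}

Theorem~\ref{thm: informal high} is the case $L=a$, $r=a+1$. The idea is that an update erases any disagreement at the chosen vertex and then may create a fresh one there. The rate of creation is controlled by a standard estimate.

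\begin{lemma}\label{lem: influence}
If $\sigma$ and $\sigma'$ differ at $j$ vertices, then $\sum_{v}|f_v(\sigma)-f_v(\sigma')|\le\theta j$.
\end{lemma}

\begin{proof}
By the triangle inequality we may assume that they differ at a single vertex. Only its at most $d$ neighbors contribute to the sum. Each contributes, for some real $x$,
\[
\frac{\tanh(x+\beta)-\tanh(x-\beta)}2=\frac{\sinh2\beta}{\cosh2x+\cosh2\beta}\le\frac{\sinh2\beta}{1+\cosh2\beta}=\tanh\beta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: high}]
We may assume $\rho<1$. Set $\lambda=1/\rho$ and $c=\theta a/(Ln)\in[0,1]$.

Condition on $\mathcal F_t$. If $v_{t+1}=v$, then $D_{t+1}$ consists of $D_t\setminus\{v\}$ together with $v$ itself with probability $p_v$. Here $p_v=|f_v(X_t)-f_v(\tilde X_t)|$ for $v\notin A$, and $p_v=0$ for $v\in A$. The two configurations differ only within $D_t\cup A$, so Lemma~\ref{lem: influence} gives $\sum_vp_v\le\theta(Z_t+a)$. Therefore
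\begin{align*}
\EE\big[\lambda^{Z_{t+1}-Z_t}\mid\mathcal F_t\big]
&=\frac1n\sum_{v\in V}\rho^{\mathbf 1\{v\in D_t\}}\big(1+(\lambda-1)p_v\big)\\
&\le 1-(1-\rho)\frac{Z_t}{n}+(\lambda-1)\frac{\theta(Z_t+a)}{n}\\
&=1+c(\lambda-1)(L-Z_t)\\
&\le 1-c+c\,\lambda^{L-Z_t}.
\end{align*}
The third line uses $1-\rho=(\lambda-1)\rho$ and the definition of $\rho$. The fourth is Bernoulli's inequality $1+(\lambda-1)j\le\lambda^j$, which holds for every integer $j$ of either sign.

Multiply by $\lambda^{Z_t}$ and take expectations to get
\[
\EE\,\lambda^{Z_{t+1}}\le(1-c)\,\EE\,\lambda^{Z_t}+c\,\lambda^L .
\]
Since $Z_0=0$, induction gives $\EE\,\lambda^{Z_t}\le\lambda^L$ for all $t$. By Markov's inequality, $\PP(Z_t\ge L+r)\le\lambda^{-r}$.
\end{proof}

This completes the argument. The forms stated in~\cite{CMMS} follow by substituting values.

\begin{corollary}\label{cor: source}
Let $a=\epsilon n\geq 1$, $\theta\le1/4$ and $t\ge0$.
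\begin{enumerate}
\item With probability at least $1-(3\theta)^{\epsilon n/2}$, the magnetizations $\sum_{v\notin A}X_t(v)$ and $\sum_{v\notin A}\tilde X_t(v)$ differ by at most $2\epsilon n$, and so do the numbers of $+1$ spins on the whole graph.
\item There is an $n_0(\epsilon)$ such that if $n\ge n_0(\epsilon)$, or if $\theta\le\epsilon^2$, then
\begin{equation}\label{eq: source}
\PP(|D_t|>2\epsilon n)\le8\beta\epsilon\, e^{-2\epsilon^2\beta n}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $L=\lceil a/2\rceil$ and $r=\lfloor a/2\rfloor+1$ to get $\PP(Z_t>a)\le(3\theta)^{a/2}$. The two differences are at most $2Z_t$ and $Z_t+a$ respectively.

For (2), assume $\epsilon<1/3$, since otherwise $Z_t\le(1-\epsilon)n\le2\epsilon n$ always. The left side of~\eqref{eq: source} is at most $(2\theta)^{a+1}$. As $\theta\le d\beta$, its ratio to the right side is at most
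\begin{equation}\label{eq: ratio}
\frac{d}{4\epsilon}\big(2\theta e^{2\beta/3}\big)^{a}.
\end{equation}
Now $d\le n$, and $\tanh\beta\le1/4$ gives $e^{2\beta/3}\le3/2$, so the ratio is at most $n(3\theta)^{a}/(4\epsilon)$. This is at most $n(3/4)^{\epsilon n}/(4\epsilon)$, which tends to $0$ as $n\to\infty$. If $\theta\le\epsilon^2$, it is at most $\frac34\,a\,3^{1-a}\le1$ for every $n$.
\end{proof}

\begin{remark}
The constant $1/4$ is only a convenience. The proof in~\cite{CMMS} needs its drift threshold to be at most $\epsilon n$, which means $(2d+1)\beta\le1$. For fixed $d$ and $\beta$ in that range, $2\theta e^{2\beta/3}\le(1-\beta)e^{2\beta/3}<1$, so~\eqref{eq: ratio} again gives~\eqref{eq: source} for large $n$. More generally, for any $\theta<1$ and $\kappa>\theta/(1-\theta)$, the choice $L=\lceil\kappa a\rceil$ gives $\rho\le\theta(1+1/\kappa)<1$.
\end{remark}

\begin{remark}
Our bounds do not depend on $t$. A union bound therefore controls the whole trajectory for exponentially many steps. If the adversary pins $A$, any subsequential limit of the law of $(X_t,\tilde X_t)$ couples the two stationary measures with the same bounds.
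\end{remark}

\begin{remark}\label{rem: needed}
No condition on $d$ and $\beta$ alone makes~\eqref{eq: source} true for all $\epsilon$ and $n$ when $d\geq3$. Fix $\beta>0$, let $G$ be $d$-regular, start from $X_0\equiv+1$, and pin one vertex $w$ to $-1$, so that $\epsilon=1/n$. With probability tending to $e^{-4}$, the first $n$ steps never select $w$ and select each of three given neighbors of $w$ exactly once. On this event $\tilde X_t\le X_t$ for all $t\le n$, strictly at $w$. So each of the three updates creates a disagreement with conditional probability at least some $\gamma(d,\beta)>0$. Hence $\PP(|D_n|>2)\ge(e^{-4}-o(1))\gamma^3$, while the right side of~\eqref{eq: source} is at most $8\beta/n$.
\end{remark}

\section{No Phase Flip on Expanders}

We turn to low temperature. Let $\partial S$ be the set of edges leaving $S\subseteq V$, and call $G$ an \emph{$\alpha$-edge expander} if $|\partial S|\ge\alpha|S|$ whenever $|S|\le n/2$. The \emph{mixing time} is the first time at which the laws of $\tilde X_t$ from all initial states are within total variation distance $1/4$ of a common distribution.

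\begin{theorem}\label{thm: low}
Let $G$ be an $\alpha$-edge expander with $n\ge12$, and suppose $\beta\ge9/\alpha$ and $a\le\alpha n/(4d)$. Start with $\tilde X_0\equiv+1$ on $V\setminus A$, and let $\tau$ be the first time that at least $k=\lfloor n/2\rfloor$ spins equal $-1$. Then for every adversary and every integer $T\ge0$,
\[
\PP(\tau\le T)\le T e^{-\alpha\beta n/3}.
\]
Consequently the mixing time is at least $\frac14e^{\alpha\beta n/3}$.
\end{theorem}

This contains the mixing time bound of order $e^{\alpha\beta n/4}$ in~\cite{CMMS}, with their constant $C(\alpha/d)$ equal to $18d/\alpha$. The proof combines monotonicity with the usual reversibility estimate of metastability theory. Expansion supplies the energy barrier, as it does in~\cite{CMMS,Dommers}.

\begin{proof}
Let $x$ be the configuration that is $-1$ exactly on $A$. Let $Y_t$ be the dynamics started from $x$ with $A$ pinned to $-1$, driven by the same pairs $(v_t,U_t)$. Each $f_v$ is increasing, so $Y_t\le\tilde X_t$ for all $t$. The chain $Y_t$ changes at most one spin per step and starts with $a\le n/4<k$ negative spins, because $\alpha\le d$. So if $\tau\le T$, then $Y_t$ has exactly $k$ negative spins for some $1\le t\le T$.

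Let $y$ be a state of this chain whose set $S$ of negative spins has size $k$. The transition matrix $P$ of $Y_t$ satisfies detailed balance with respect to $\mu$, so
\[
\PP(Y_t=y)=\frac{\mu(y)}{\mu(x)}P^t(y,x)\le e^{-2\beta(|\partial S|-|\partial A|)}\le e^{-2\beta(\alpha k-da)}\le e^{-5\alpha\beta n/12}.
\]
The last step uses $2(\alpha k-da)\ge\alpha(n/2-1)$ and $n\ge12$. There are at most $2^n\le e^{\alpha\beta n/12}$ choices of $y$. Summing over $y$ and $t$ proves the first claim.

Now let $t<\frac14e^{\alpha\beta n/3}$. From the positive start, $\tilde X_t$ has fewer than $k$ negative spins with probability above $3/4$. Since $-\tilde X_t$ is also a corrupted dynamics, the same event has probability below $1/4$ from the negative start. The two laws are at distance more than $1/2$, so they cannot both be within $1/4$ of one distribution.
\end{proof}

\begin{remark}
Suppose $A$ is pinned to arbitrary values. The two configurations that are constant on $V\setminus A$ each have at most $da$ edges joining opposite spins. By the same computation, the set of states with exactly $k$ negative spins has stationary mass at most $e^{-\alpha\beta n/3}$ times that of either one. In this sense the stationary measure keeps both of its phases.
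\end{remark}

\end{document}
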